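\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cyc}{\mathcal{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
  The ideal of pairs of a matroid realization is generated by the
  products of its coordinate functions with those of the dual
  realization. Denham and Steiner proved that its associated primes come
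  from biflats, that its minimal primes correspond to the cyclic flats,
  and that it is generically reduced. We give a short proof of all three
  statements, over any field, that uses only linear algebra and the
  definitions. As a by-product, we reduce the search for embedded primes
  to a question about the origin for minors of the realization.
\end{abstract}

\title[The ideal of pairs and cyclic flats]
      {An elementary proof of the cyclic flat theorem for the ideal of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}
A linear subspace and its orthogonal complement determine each other, and
their matroids are dual. Even so, most of the algebra attached to a
hyperplane arrangement favours one of the two. This article concerns an
ideal that treats them alike, and the way in which its primes record the
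combinatorics of the matroid.

Let $W\subseteq\kk^n$ be a subspace with matroid $\M$, and write
$f_1,\ldots,f_n$ and $g_1,\ldots,g_n$ for the coordinate functions on $W$
and $W^\perp$. The \emph{ideal of pairs} $\fra=(f_1g_1,\ldots,f_ng_n)$
cuts out the points $(p,q)\in W\times W^\perp$ for which $p$ and $q$ have
disjoint supports. Denham and Steiner~\cite{DSt21} were led to it by the
critical set variety of an arrangement (see \cite{CDFV11}), and they found
the logarithmic derivations of the arrangement and of its dual among its
syzygies. Their main theorem \cite[Thm.~3.2.4]{DSt21} describes the
associated and minimal primes of $\fra$ in terms of flats of $\M$ and its
dual. From it they recover obstructions to freeness due to
Ziegler~\cite{Zie89} and to Kung and Schenck~\cite{KS06}.

Their proof, the only one we know of, rests on two quoted results. The
first is a proposition of Derksen and Sidman \cite[Prop.~4.5]{DSi04}, which
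shows that the associated primes are generated by some of the $f_i$ and
$g_j$. The second, used afterwards to locate the minimal primes among
these, comes from matroid theory: the union of the circuits in a flat $F$
is a cyclic flat, and its complement is the closure of $F^\complement$ in
the dual matroid \cite[Prop./Def.~3.2.1]{DSt21}.

The proof below needs neither result and quotes nothing in their place.
Given a prime $P\supseteq\fra$, we erase from the generators $f_ig_i$ the
factors that lie outside $P$. Linearity of the associated primes then
amounts to the fact that a free module over a domain has no torsion. The
minimal primes are found separately, by evaluating a linear form at one
vector of $W^\perp$. There is no induction, and circuits and rank functions
play no part.

Several of the ingredients are familiar. Linearity of the associated primes
is due to Derksen and Sidman, and we claim no priority for it or for the
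principle behind our argument for it. Discarding the factors outside a
prime and passing to a smaller polynomial ring are standard devices for
products of linear ideals: see Bruns and Conca \cite[\S6]{BC17} and Conca
and Herzog \cite[proof of Lemma~3.2]{CH03}. The evaluation step is the
linear form of the fact that a circuit and a cocircuit never share exactly
one element \cite[\S2.1]{Oxl11}. The final localization at a cyclic flat is
the one in \cite{DSt21}.

\subsection{Organization and main results}
Notation and definitions are collected in \S\ref{sec:prelim}. The theorem
of Denham and Steiner is stated as Theorem~\ref{thm:main}, and its whole
proof is in \S\ref{ss:primes}. In \S\ref{ss:minors}, which that proof does
not use, we observe that erasing factors produces the ideal of pairs of a
minor. This gives a criterion for a biflat to contribute an associated
prime (Corollary~\ref{cor:minor}), which we apply to uniform matroids.

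\section{Preliminaries}\label{sec:prelim}
Let $\kk$ be any field and $W\subseteq\kk^n$ any linear subspace. We write
$e_1,\ldots,e_n$ for the standard basis, $F^\complement$ for the complement
of a subset $F$ of $[n]\coloneqq\set{1,\ldots,n}$, and
\[
  W^\perp\coloneqq\Bigl\{q\in\kk^n : \sum_i p_iq_i=0
  \text{ for all }p\in W\Bigr\}.
\]
The spaces $W$ and $W^\perp$ realize a matroid $\M$ and its dual
$\M^\perp$. Loops and coloops are allowed. We name the rings and ideals in
\S\ref{ss:rings} and the matroid notions in \S\ref{ss:flats}.

\subsection{Notation for rings and ideals}\label{ss:rings}
The following symbols are fixed throughout:
\begin{itemize}
  \item $S$ -- the coordinate ring of $W\times W^\perp$, a polynomial ring
    in $n$ variables
  \item $f_i$, $g_i$ -- the linear forms $f_i(p,q)=p_i$ and $g_i(p,q)=q_i$
  \item $\frp_{I,J}\coloneqq(f_i: i\in I)+(g_j: j\in J)$, for
    $I,J\subseteq[n]$
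  \item $L_{I,J}$ -- the subspace of $W\times W^\perp$ cut out by
    $\frp_{I,J}$
\end{itemize}
In suitable linear coordinates $\frp_{I,J}$ is generated by variables, so
it is prime. The $f$'s and the $g$'s span complementary spaces of linear
forms, so
\begin{equation}\label{eq:span}
  f_i\in\frp_{I,J}\iff f_i\in\spn\set{f_j: j\in I},\qquad
  g_i\in\frp_{I,J}\iff g_i\in\spn\set{g_j: j\in J}.
\end{equation}

For an ideal $\fra\subseteq S$, the \emph{associated primes} of $S/\fra$
are the primes of the form $(\fra:h)$ with $h\in S$. The \emph{primary
component} of $\fra$ at a minimal prime $P$ is $\fra S_P\cap S$.

\subsection{Flats and biflats}\label{ss:flats}
A set $F\subseteq[n]$ is a \emph{flat} of $\M$ if no $f_i$ with $i\notin F$
lies in $\spn\set{f_j:j\in F}$. Flats of $\M^\perp$ are defined in the same
way from the $g_i$.

\begin{definition}[{\cite[\S3.2]{DSt21}}]
  A \emph{biflat} $(F,G)$ consists of a flat $F$ of $\M$ and a flat $G$ of
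  $\M^\perp$ with $F\cup G=[n]$. A flat $F$ of $\M$ is \emph{cyclic} if
  $F^\complement$ is a flat of $\M^\perp$. The set of cyclic flats is
  written $\cyc(\M)$.
\end{definition}

\section{The ideal of pairs}\label{sec:pairs}
From here on, $\fra\coloneqq(f_1g_1,\ldots,f_ng_n)\subseteq S$. We first
prove the theorem and then look at what the proof says about embedded
primes.

\subsection{Associated and minimal primes of
\texorpdfstring{$\fra$}{the ideal of pairs}}\label{ss:primes}

\begin{theorem}[{\cite[Thm.~3.2.4]{DSt21}}]\label{thm:main}
  The following hold for every subspace $W\subseteq\kk^n$.
  \begin{enumerate}[label=\textnormal{(\alph*)}]
    \item\label{main.ass} If $P$ is an associated prime of $S/\fra$, then
      $P=\frp_{F,G}$ for a biflat $(F,G)$.
    \item\label{main.min} A prime is minimal over $\fra$ if and only if it
      equals $\frp_{F,F^\complement}$ for a cyclic flat $F$. Hence
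      \[
        V(\fra)=\bigcup_{F\in\cyc(\M)}L_{F,F^\complement}.
      \]
    \item\label{main.red} For each cyclic flat $F$, the
      $\frp_{F,F^\complement}$-primary component of $\fra$ equals
      $\frp_{F,F^\complement}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For any prime $P\supseteq\fra$, put
  \[
    F\coloneqq\set{i: f_i\in P},\qquad G\coloneqq\set{i: g_i\in P}.
  \]
  These are flats because $P$ is closed under linear combinations, and they
  cover $[n]$ because $P$ contains a factor of each $f_ig_i$. We call
  $(F,G)$ \emph{the biflat of $P$}. Erase from the generators of $\fra$ the
  factors outside $P$. Let $\frb$ be the ideal generated by what is left,
  and $u$ the product of what was erased:
  \[
    \frb\coloneqq(f_i: i\notin G)+(g_i: i\notin F)+(f_ig_i: i\in F\cap G),
    \qquad
    u\coloneqq\prod_{i\notin G}g_i\prod_{i\notin F}f_i .
  \]
  Then
  \begin{equation}\label{eq:erase}
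    u\,\frb\subseteq\fra\subseteq\frb\qquad\text{and}\qquad u\notin P.
  \end{equation}

  \ref{main.ass} Let $P=(\fra:h)$. By \eqref{eq:erase}, the class of $h$ in
  $S/\frb$ is killed by $P$, and it is nonzero since $uh\notin\fra$. Choose
  linear coordinates $S=\kk[s,t]$, where $s$ and $t$ are lists of
  variables, such that $\frp_{F,G}=(s)$. The generators of $\frb$ are
  products of linear forms in $\frp_{F,G}$, so they lie in $\kk[s]$.
  Therefore $S/\frb$ is a free $\kk[t]$-module. No nonzero element of
  $\kk[t]$ can then kill the class of $h$, so $P\cap\kk[t]=0$. Since
  $S=(s)\oplus\kk[t]$ and $(s)\subseteq P$, we get $P=(s)=\frp_{F,G}$.

  \ref{main.min} and \ref{main.red} Let $P$ be minimal over $\fra$. The
  primes $\frp_{G^\complement,G}$ and $\frp_{F,F^\complement}$ lie between
  $\fra$ and $P$, so both equal $P$. Suppose $i\in F\cap G$. Then
  $f_i\in\frp_{G^\complement,G}$, so $f_i=\sum_{j\notin G}c_jf_j$ with
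  $c_j\in\kk$, by \eqref{eq:span}. This says that the vector
  $q=e_i-\sum_{j\notin G}c_je_j$ belongs to $W^\perp$. It is supported in
  $F$, so $\frp_{F,F^\complement}=P$ vanishes at the point $(0,q)$. But
  $g_i\in P$ and $g_i(0,q)=1$, a contradiction. Thus $G=F^\complement$, and
  $F$ is cyclic.

  Conversely, let $F$ be a cyclic flat and
  $P=\frp_{F,F^\complement}\supseteq\fra$. By \eqref{eq:span}, the biflat
  of $P$ is $(F,F^\complement)$, so $\frb=P$. Now \eqref{eq:erase} gives
  $\fra S_P=PS_P$. Hence $P$ is minimal over $\fra$, and its primary
  component is $PS_P\cap S=P$.
\end{proof}

\begin{remark}
  Parts \ref{main.min} and \ref{main.red} were proved without
  \ref{main.ass}. The proof also exhibits each minimal prime as an
  annihilator: for $F\in\cyc(\M)$, \eqref{eq:erase} yields
  \[
    \frp_{F,F^\complement}
    =\Bigl(\fra:\prod_{i\in F}g_i\prod_{i\notin F}f_i\Bigr).
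  \]
\end{remark}

\subsection{Embedded primes and minors}\label{ss:minors}
Theorem~\ref{thm:main}\ref{main.ass} does not say which biflats occur. The
ideal $\frb$ gives some information about this. Fix a biflat $(F,G)$, put
$E\coloneqq F\cap G$, and let $W'\subseteq\kk^E$ be the coordinate
projection of
\[
  \set{p\in W: p_j=0\text{ for all }j\notin G}.
\]
The space $W'$ realizes the minor $(\M|F)/G^\complement$. Let
$\fra'\subseteq S'$ be its ideal of pairs, and let $\frm'$ be the
homogeneous maximal ideal of $S'$.

\begin{corollary}\label{cor:minor}
  The prime $\frp_{F,G}$ is associated to $S/\fra$ if and only if $\frm'$
  is associated to $S'/\fra'$.
\end{corollary}
\begin{proof}
  By \eqref{eq:span}, the biflat of $P=\frp_{F,G}$ is $(F,G)$. Take $\frb$,
  $s$ and $t$ as in the proof of Theorem~\ref{thm:main}. Modulo the linear
  generators of $\frb$, the ring $\kk[s]$ is a polynomial ring whose linear
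  forms are spanned by the $f_i$ and $g_i$ with $i\in E$. For $c\in\kk^E$
  we have
  \begin{align*}
    \sum_{i\in E}c_if_i\in\spn\set{f_j: j\notin G}&\iff c\in (W')^\perp,\\
    \sum_{i\in E}c_ig_i\in\spn\set{g_j: j\notin F}&\iff c\in W'.
  \end{align*}
  Indeed, the first condition on the left says that $\sum c_if_i$ vanishes
  on the vectors of $W$ supported in $G$. The second says that $c$ extends
  to a vector of $(W^\perp)^\perp=W$ supported in $E\cup F^\complement=G$.
  These are exactly the linear relations among the coordinate functions in
  $S'$. Hence $S/\frb\cong(S'/\fra')[t]$, and $P/\frb$ is generated by the
  image of $\frm'$.

  By \eqref{eq:erase}, $\fra S_P=\frb S_P$, so $P$ is associated to
  $S/\fra$ if and only if it is associated to $S/\frb$. The annihilator of
  a nonzero element of $S/\frb$ meets $\kk[t]$ in $0$, so it equals $P$ as
  soon as it contains $P$. Thus $P$ is associated exactly when $\frm'$
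  kills a nonzero element of $(S'/\fra')[t]$. Taking coefficients, this
  happens exactly when $\frm'$ kills a nonzero element of $S'/\fra'$.
\end{proof}

\begin{example}\label{ex:unif}
  Let $\M=U_{r,n}$ with $0<r<n$. Proper flats of $\M$ and $\M^\perp$ have
  at most $r-1$ and $n-r-1$ elements, respectively, so every biflat has
  $F=[n]$ or $G=[n]$. If just one of these equalities holds, then $W'$ is
  $0$ or $\kk^E$. In that case $\fra'=0$, and $\frm'$ is associated only
  when $E=\emptyset$. So the minimal primes are $\frp_{[n],\emptyset}$ and
  $\frp_{\emptyset,[n]}$, and the only possible embedded prime is
  $\frp_{[n],[n]}$, as in \cite[Cor.~3.3.3]{DSt21}.

  This prime does occur when $2\leq r\leq n-2$. The radical of $\fra$
  contains every $f_ig_j$, and these span a space of dimension
  $r(n-r)\geq n$. The quadrics in $\fra$ span a space of dimension at most
  $n-1$, because $\sum_i f_ig_i=0$. So $\fra$ is not radical, and
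  Theorem~\ref{thm:main}\ref{main.red} forces an embedded prime.
\end{example}

\begin{example}
  Let $F$ be a flat of $\M$ with $\M|F\cong U_{2,4}$. By
  Corollary~\ref{cor:minor} and Example~\ref{ex:unif}, $\frp_{F,[n]}$ is an
  embedded prime of $S/\fra$. This accounts for two of the three embedded
  primes found by computer in \cite[Ex.~3.2.8]{DSt21}, namely those with
  biflats $(1246,[7])$ and $(1357,[7])$.
\end{example}

In view of Corollary~\ref{cor:minor}, a full description of the associated
primes of $S/\fra$ would follow from an answer to the question below. A
related question about a graded slice of $S/\fra$ is raised in
\cite[\S3.2]{DSt21}.

\begin{question}
  For which $W$ is the homogeneous maximal ideal associated to $S/\fra$?
  Does the answer depend only on $\M$?
\end{question}

\end{document}
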